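\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\def\s{\mathbb{S}}
\def\h{\mathbb{H}}
\def\r{\mathbb{R}}
\def\c{\mathbb{C}}
\def\z{\mathbb{Z}}
\def\bp{\mathbf{p}}
\def\bv{\mathbf{v}}
\def\ba{\mathbf{a}}
\def\bff{\mathbf{f}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{Minimal Lagrangian necks \\ in the complex hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Castro, Montealegre and Urbano classified the minimal Lagrangian submanifolds of $\c\h^n$ foliated by umbilical hypersurfaces of Lagrangian subspaces. We extend the classification to arbitrary hypersurfaces: the leaves have to be quadrics, and one leaf determines the submanifold up to one parameter. When the leaves are ellipsoids we obtain an $n$-parameter family of properly embedded necks, one for each pair of Lagrangian subspaces which meet in a point with angle sum less than $\pi$. Without assuming any foliation or symmetry, we prove that this neck is the only connected exact minimal Lagrangian submanifold asymptotic to the pair, and that there is none when the angle sum is $\pi$.
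\end{abstract}

\section{Introduction}

The simplest way in which a special Lagrangian submanifold of $\c^n$ can join two planes is through a Lawlor neck [L]. These necks include the Lagrangian catenoid of Harvey and Lawson [HL], and they belong to Joyce's family of evolving quadrics [J]. The catenoid is characterized locally by its foliation by round spheres ([CU], see also [ACR]). The Lawlor necks are characterized globally by their asymptotic planes. This was proved for exact special Lagrangian submanifolds by Imagi, Joyce and Oliveira dos Santos [IJO], using Floer theory. It was recently extended by Lee [Le] and, to all stationary integral cycles, by Li and Wang [LW].

Much less is known in the complex hyperbolic space $\c\h^n$. Castro, Montealegre and Urbano [CMU] found three 1-parameter families of minimal Lagrangian submanifolds of cohomogeneity one. They proved that, apart from the totally geodesic ones, no others are foliated by umbilical hypersurfaces of Lagrangian subspaces ([CMU, Theorem 4]). Related constructions appear in [CLU], and Bernstein and Bhattacharya [BB] point out how few smooth examples are available. We know of no uniqueness theorem for the necks of [CMU] in terms of their behavior at infinity.

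In this paper we remove first the umbilicity and then the foliation from that characterization. In Theorem 2 we classify the minimal Lagrangian submanifolds foliated by {\em arbitrary} hypersurfaces of Lagrangian subspaces. It also follows that one umbilical leaf is enough for the conclusion of [CMU, Theorem 4]. The examples whose leaves are ellipsoids are described in Theorem 1. There is one such neck $N_\varphi$ for each pair of Lagrangian subspaces meeting in a point with angles $\varphi_1+\dots+\varphi_n<\pi$, and the $SO(n)$-invariant examples of [CMU] correspond to equal angles. The construction adapts those of [L] and [J] to an indefinite Hermitian form; see [A] for other evolving quadrics in indefinite signature.

Our main result is Theorem 3: {\em $N_\varphi$ is the only connected exact minimal Lagrangian submanifold asymptotic to its pair of subspaces, and none exists if the angle sum is $\pi$}. For $n=2$ this covers every pair meeting in a point. For equal angles, Theorem 4 needs neither exactness nor regularity at infinity. Remark 1 lists what we leave open.

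Two ingredients of the proof of Theorem 3 appear in the Euclidean argument of [LW]: a trace inequality, and comparison functions of the form $X\cdot Y-2U(X)$. In $\c^n$ the Laplacians of these functions have a sign, and one concludes by integrating, after a dilation. In $\c\h^n$ there are no dilations, and we obtain a sign only at points of contact, under a condition on phases. We therefore deform the comparison functions through two families of barriers, and we finish with a one-dimensional argument on an end.

\section{Preliminaries}

\subsection{The complex hyperbolic space}

Let $n\geq2$. We write $z=(z_0,z')\in\c\times\c^n$ and
\[
(z,w)=\sum_{j=0}^n\varepsilon_jz_j\bar w_j,\qquad \varepsilon_0=-1,\quad\varepsilon_1=\dots=\varepsilon_n=1 .
\]
We put $E=\diag(\varepsilon_j)$, we denote by $\langle,\rangle$ the restriction of $(,)$ to $\r^{n+1}$, and we use a dot for the bilinear product $\sum z_jw_j$. Then $\c\h^n=\{(z,z)=-1\}/\s^1$ and $\r\h^n=\{\xi\in\r^{n+1}:\langle\xi,\xi\rangle=-1,\ \xi_0>0\}$.

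A {\em Lagrangian plane} is a subspace $A\r^{n+1}$ with $A\in U(n,1)$. Its {\em phase} is the argument, modulo $\pi$, of the determinant of any of its bases. Its image in $\c\h^n$ is a {\em Lagrangian subspace}. Two Lagrangian subspaces which meet in exactly one point are congruent ([CMU, Proposition 1]) to
\[
L_0=[\r\h^n],\qquad L_\varphi=[\diag(1,e^{i\varphi_1},\dots,e^{i\varphi_n})\r\h^n],\qquad\varphi_j\in(0,\pi).
\]
We put $|\varphi|=\sum\varphi_j$. Exchanging the two subspaces replaces each $\varphi_j$ by $\pi-\varphi_j$.

\subsection{Minimal Lagrangian submanifolds in $\c\h^n$}

A Lagrangian immersion of $M$ in $\c\h^n$ has local horizontal lifts $z$, characterized by $(z,z)=-1$ and $(dz,z)=0$. If $e_1,\dots,e_n$ is an orthonormal basis of the image of $dz$, then $T={\rm span}(z,e_1,\dots,e_n)$ is a Lagrangian plane, tangent to the cone $\r^+z(M)$. The immersion is minimal if and only if the phase of $T$ is locally constant (see [A], [CLU]). We call the lift {\em normalized} if this phase is $0$.

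For a minimal immersion $\Delta z=nz$. Hence, if $F$ is homogeneous of degree $k$,
\begin{equation}\label{lap}
\Delta(F\circ z)=nkF(z)+\sum_aD^2F(e_a,e_a).
\end{equation}
Since the frame is unitary, $\sum_ae_{a,j}\bar e_{a,k}=\varepsilon_j\delta_{jk}+z_j\bar z_k$. Writing $z_0=\rho e^{i\chi}$, we get
\begin{equation}\label{rho}
\Delta\rho=n\rho+\rho|\nabla\chi|^2,\quad{\rm div}(\rho^2\nabla\chi)=0,\quad|\nabla\rho|^2+\rho^2|\nabla\chi|^2=\rho^2-1 .
\end{equation}
The form $d\chi$ is globally defined, and it is a constant multiple of the pull-back of a primitive of the K\"ahler form. The immersion is {\em exact} if this form is exact, which always happens if $H^1(M,\r)=0$. In that case $z$ and the real function $\chi$ are defined on all of $M$.

Minimal submanifolds are real analytic. By uniqueness in the Cauchy--Kovalevskaya theorem, two of them which are tangent along an analytic hypersurface coincide near it.

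An end of $M$ is {\em asymptotic} to a Lagrangian subspace $L$ if it is parametrized by $q\mapsto\exp_qZ(q)$, where $q$ runs over the complement of a ball in $L$ and $|Z|+|\nabla Z|\to0$ at infinity. We say that $M$ is asymptotic to $L_0\cup L_\varphi$ if, outside a compact set, it consists of one end asymptotic to $L_0$ and one asymptotic to $L_\varphi$.

\section{Examples foliated by quadrics}

\subsection{The general construction}

Let $B$ be a real matrix, self-adjoint for $\langle,\rangle$. We call
\[
{\cal Q}_B=\{\xi\in\r\h^n:\langle B\xi,\xi\rangle=0,\ B\xi\neq0\}
\]
a {\em quadric} when it is not empty. It is a hypersurface with spacelike normal $B\xi$. It is an {\em ellipsoid} if $B$ is diagonal with $B_{jj}>B_{00}>0$ for $j\geq1$.

Given $\sigma_0\in(0,\pi)$, solve near $s=0$ the system
\[
\tau'=-2\cot\sigma,\quad\sigma'=\tr B_s,\quad B_s=B(I+\tau B)^{-1},\quad\tau(0)=0,\ \sigma(0)=\sigma_0,
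\]
and define
\[
w(s)=\exp\int_0^s(i-\cot\sigma(t))B_t\,dt,\qquad\Phi_{B,\sigma_0}(s,\xi)=[w(s)\xi],\quad\xi\in{\cal Q}_B.
\]
All these matrices commute, and differentiation shows that $\bar ww=I+\tau B$. So $(w\xi,w\eta)=\langle(I+\tau B)\xi,\eta\rangle$ for real $\xi,\eta$. Therefore $w(s)\r^{n+1}$ is a Lagrangian plane, and $z=w\xi$ satisfies $(z,z)=-1$ and $(dz,z)=0$. The tangent plane to the cone is
\[
T=w\left((B\xi)^\perp\oplus\r(i-\cot\sigma)B_s\xi\right).
\]
The sum is direct because $\langle B_s\xi,B\xi\rangle=(wB_s\xi,wB_s\xi)>0$. The phase of $T$ is $(\sigma-\sigma_0)+(\pi-\sigma)$, which is constant. Thus {\em $\Phi_{B,\sigma_0}$ is a minimal Lagrangian immersion, foliated by hypersurfaces of Lagrangian subspaces}.

\subsection{The necks}

For $c_0,\dots,c_n>0$ we consider Lawlor's functions
\[
R(s)=\frac{\prod_{j=0}^n(1+s^2/c_j)-1}{s^2},\qquad\theta_j(s)=\int_{-\infty}^s\frac{dt}{(c_j+t^2)\sqrt{R(t)}},
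\]
and we put $\Theta_j=\theta_j(+\infty)$. We use the following result of [L] (see also [IJO, Example 3.9]): {\em the map $c\mapsto\Theta$ takes $(0,\infty)^{n+1}$ onto $\{\Theta_j>0,\ \sum\Theta_j=\pi\}$, and its fibres are the rays.} Clearly $\theta_j(-s)=\Theta_j-\theta_j(s)$, and $\Theta_j>\Theta_0$ if and only if $c_j<c_0$. With $\sigma=\sum_{j=0}^n\theta_j\in(0,\pi)$, differentiation gives
\begin{equation}\label{ric}
\cot\sigma=-s\sqrt R,\qquad\theta_j''=2\cot\sigma\,(\theta_j')^2-\frac{R'}{2R}\,\theta_j'.
\end{equation}

\begin{theorem}
Suppose $|\varphi|<\pi$. Choose $c_0,\dots,c_n$ such that
\[
\Theta_0=\frac{\pi-|\varphi|}{n+1},\qquad\Theta_j=\Theta_0+\varphi_j\quad(j\geq1),
\]
and let $w_j=\sqrt{c_j+s^2}\,e^{i\theta_j}$. Then
\[
z(s,\omega)=\frac{(w_0(s),w_1(s)\omega_1,\dots,w_n(s)\omega_n)}{(c_0-\sum_{j\geq1}c_j\omega_j^2)^{1/2}},\qquad(s,\omega)\in\r\times\s^{n-1},
\]
is a normalized horizontal lift of a proper, exact, minimal Lagrangian embedding. Its image $N_\varphi$, which we call a neck, is asymptotic to $L_0\cup L_\varphi$.
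\end{theorem}

{\it Proof:\/} The cone over $z$ is
\begin{equation}\label{cone}
\Big\{(\xi_0e^{i\theta_0(s)},\dots,\xi_ne^{i\theta_n(s)}):\ s\in\r,\ \xi\in\r^{n+1},\ \xi_0>0,\ \sum\varepsilon_j\theta_j'(s)\xi_j^2=0\Big\}.
\end{equation}
By (\ref{ric}), $w_j'/w_j=(i-\cot\sigma)\theta_j'$. So $z$ is horizontal and, with $B=\diag(\theta_j'(s))$, the tangent plane is $\diag(e^{i\theta_j})((B\xi)^\perp\oplus\r(i-\cot\sigma)B\xi)$. Its phase is $\sigma+(\pi-\sigma)\equiv0$. The immersion is exact because $\chi=\theta_0(s)$, and proper because $\rho\to\infty$ as $|s|\to\infty$. Each function $\theta_j-\theta_0$ increases strictly from $0$ to $\varphi_j<\pi$. Hence any nonzero quotient $z_j/z_0$, $j\geq 1$, determines $s$, and the map is injective.

The point $[z]$ is the image of a point $q(s,\omega)\in\r\h^n$ under the isometry $\diag(e^{i(\theta_j-\theta_0)})$. For $s<-1$ the points $q$ parametrize the exterior of an ellipsoid, and both $q_0$ and $|\nabla s|$ are comparable to $|s|$. The angles $\theta_j-\theta_0$ and their gradients are $O(|s|^{-n-3})$. The Killing fields of the diagonal rotations are $O(q_0^2)$, together with their derivatives. So this end is asymptotic to $L_0$. The other one is asymptotic to $L_\varphi$ by the symmetry $s\mapsto-s$.$_\diamondsuit$

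\section{A local characterization}

\begin{theorem}
Let $M$ be a connected minimal Lagrangian submanifold immersed in $\c\h^n$, not totally geodesic. The following conditions are equivalent.
\begin{description}
\item[a)] Some open subset of $M$ is foliated by hypersurfaces, each one contained in a Lagrangian subspace.
\item[b)] Some hypersurface of $M$ is an open piece of a quadric of a Lagrangian subspace.
\item[c)] Some open subset of $M$ is congruent to an open subset of some $\Phi_{B,\sigma_0}$.
\end{description}
If the quadric in b) is an ellipsoid, then $M$ is congruent to an open subset of a neck. If $M$ contains one piece of an umbilical, non totally geodesic hypersurface of a Lagrangian subspace, then it is congruent to an open subset of one of the examples of [CMU, Theorems 1--3].
\end{theorem}

{\it Proof:\/} By analyticity, no open subset of $M$ is totally geodesic. We saw in \S3.1 that c) implies a).

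Assume a). Suppose that all the leaves are totally geodesic in $\c\h^n$, and let $h$ be the second fundamental form of $M$. The symmetric cubic form $\langle h(\cdot,\cdot),J\cdot\rangle$ vanishes when two arguments are tangent to a leaf. As it is traceless, it vanishes identically, which is impossible.

So we can work near a point where the second fundamental form of the leaf is not zero. There each lifted leaf spans a Lagrangian plane. This plane depends smoothly on the leaf, since it is spanned by $z$, the first derivatives of $z$ along the leaf, and one second derivative. Thus $z=A(s)\xi$, where $s$ labels the leaves, $A(s)\in U(n,1)$ and $\xi$ takes values in $\r\h^n$. The imaginary part $B(s)$ of $A^{-1}A'$ is self-adjoint, and $(z_s,z)=0$ gives $\langle B(s)\xi,\xi\rangle=0$. If $B(s)\xi$ vanished identically, then $B(s)$ would vanish too, the plane $A(s)\r^{n+1}$ would be constant, and $M$ would be totally geodesic. This proves b).

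Assume b), with the lifted hypersurface contained in ${\cal Q}_B$. Along it, the Lagrangian plane $T$ contains $(B\xi)^\perp$. Hence $T=(B\xi)^\perp\oplus\r e^{i\gamma}B\xi$, and the phase $\gamma\in[0,\pi)$ is constant by minimality. If $\gamma=0$, then $M$ is tangent to $L_0$ along the hypersurface, so it is totally geodesic. Otherwise it is tangent there to $\Phi_{B,\pi-\gamma}$, and c) follows.

Suppose now that $B=\diag(d_0,\dots,d_n)$ defines an ellipsoid. For $s_0^2<1/\max d_j$ put $c_j=1/d_j-s_0^2$. Up to a diagonal unitary map, the leaf $s=s_0$ of the corresponding neck is ${\cal Q}_B$. Its tangent planes along that leaf have $\cot\gamma=s_0\sqrt{R(s_0)}$. Since $s_0^2R(s_0)=\prod(1-d_js_0^2)^{-1}-1$, every $\gamma\in(0,\pi)$ occurs. So $M$ lies in a neck.

Finally, the umbilical hypersurface $\langle\xi,e\rangle=k$, $k\neq0$, lies in ${\cal Q}_B$ for $B\xi=\langle\xi,e\rangle e+k^2\xi$. The stabilizer of $e$ in the Lorentz group commutes with $B$, so it preserves $\Phi_{B,\sigma_0}$. The minimal Lagrangian submanifolds invariant under these stabilizers are those of [CMU, Theorems 1--3].$_\diamondsuit$

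\section{A global characterization}

\begin{theorem}
Suppose $|\varphi|\leq\pi$. Let $M$ be a connected, exact, minimal Lagrangian submanifold immersed in $\c\h^n$ and asymptotic to $L_0\cup L_\varphi$. Then $|\varphi|<\pi$, and the immersion is an embedding onto $N_\varphi$.
\end{theorem}

The proof takes up this section. We fix a normalized lift $z$ of $M$ and put $m=n+1$.

\subsection{The ends}

\begin{lemma}
On the end asymptotic to $L_0$, the function $\chi$ has a limit in $(\pi/m)\z$. Multiply $z$ by a $2m$-th root of unity so that this limit is $0$, and write $z=y+ix$. Then:
\begin{description}
\item[a)] $|x|+|\nabla x|=O(\rho^{-n})$ on this end.
\item[b)] Let $C$ be a real diagonal matrix and $\eta=y-Cx$. For small $\delta>0$, the cone over a smaller end is a graph $x=E\,Du(\eta)$ over $\{(1-\delta)\eta_0<|\eta'|<\eta_0\}$. The function $u=\langle x,\eta\rangle/2$ is homogeneous of degree two, and $u$, $Du$, $D^2u$ tend to zero as $\eta$ approaches the light cone in $\{\eta_0=1\}$.
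\end{description}
\end{lemma}

{\it Proof:\/} Consider the point of the end over $q\in\r\h^n$. In a real Lorentz frame with first vector $q$, a suitable frame $(z,e_1,\dots,e_n)$ has matrix $e^{it}(I+o(1))$. The normalization gives $mt\equiv o(1)$ modulo $\pi$, and $\chi\equiv t+o(1)$ modulo $2\pi$. As the end is connected, $\chi$ converges. If the limit is $0$, then $x=o(\rho)$. Moreover, $y/\sqrt{-\langle y,y\rangle}$ is then an asymptotically isometric diffeomorphism of a smaller end onto an exterior region of $\r\h^n$.

By (\ref{rho}), $\Delta\rho^{-n}\leq n\rho^{-n}$. Apply the maximum principle for $\Delta-n$ to $\pm x_j-k\rho^{-n}-\delta y_0$, with $k$ large, and let $\delta\to0$. This gives $x=O(\rho^{-n})$. The end is a $C^1$-small minimal graph, so it has bounded geometry by elliptic regularity. The interior gradient estimate for $\Delta x=nx$ completes a).

The coordinate $y'/y_0$ maps the end onto a shell inside the unit sphere of $\r^n$, and the differential of its inverse is $O(\rho^2)$. In this coordinate $x/y_0$ and its first derivatives are $O(\rho^{1-n})$, so they tend to zero at the sphere. Hence $y'/y_0\mapsto\eta'/\eta_0$, extended by the identity outside the ball, is $C^1$-close to the identity near the sphere. It is therefore a diffeomorphism there. Horizontality says that $\langle x,d\eta\rangle=\langle\eta,dx\rangle$ on the cone, that is, $du=\langle x,d\eta\rangle$. This proves b).$_\diamondsuit$

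\medskip

From now on $\chi\to0$ on this end. Lemma 1 also applies to the other end, after the unitary map $e^{i|\varphi|/m}\diag(1,e^{-i\varphi_j})$ of determinant one. So $\chi$ has there a limit $\chi_+\in(-|\varphi|+\pi\z)/m$. The limit points of $z/\rho$ at infinity lie on the cones
\[
K_0=\{\xi\in\r^{n+1}:|\xi'|=\xi_0>0\},\qquad K_1=e^{i\chi_+}\diag(1,e^{i\varphi_j})K_0 .
\]

\begin{lemma}
We have $|\varphi|<\pi$ and $\chi_+=\Theta_0$. If we write $z_j=v_j+e^{i\Theta_j}p_j$ with $v_j,p_j$ real, then on $M$
\begin{equation}\label{hull}
0<\chi<\Theta_0,\qquad v_0,p_0>0,\qquad|v'|\leq v_0,\qquad|p'|\leq p_0 .
\end{equation}
\end{lemma}

{\it Proof:\/} If $\chi_+=0$, then $\chi\equiv0$ by (\ref{rho}) and the maximum principle. By (\ref{rho}) again, the proper function $\rho$ is then critical only where $\rho=1$, and these points are nondegenerate minima. So $M$ is diffeomorphic to $\r^n$, which has only one end. Hence $\chi_+\neq0$, and $\chi$ lies strictly between $0$ and $\chi_+$.

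Suppose $\chi_+\geq\pi/m$. By Lemma 1 a), $\rho^m\sin m\chi$ is bounded on $\{0<\chi<\pi/m\}$. Put $g(\chi)=\sin m\chi-\delta$, with $0<\delta<1/2$. Then $f=\rho^mg$ has a positive maximum in this set. At that point $dz_0$ takes values in the tangent line to a level curve of $f$ in the $z_0$-plane. If $e$ is a unit vector of that line, polar coordinates give
\[
D^2f(e,e)=\rho^{m-2}\left(-m(m-1)g+\frac{m^2g^2(g''+m^2g)}{(g')^2+m^2g^2}\right).
\]
Here $g''+m^2g=-m^2\delta$ and $(g')^2+m^2g^2\geq m^2/4$. So, by (\ref{lap}),
\[
\Delta f=nmf+(\rho^2-1)D^2f(e,e)\geq\rho^{m-2}g\,(nm-4m^2\delta g\rho^2).
\]
As $g\rho^2$ is bounded independently of $\delta$, this is positive for small $\delta$, a contradiction. In the same way $\chi_+>-\pi/m$. It follows that $|\varphi|<\pi$, and that $\chi_+$ is either $\Theta_0$ or $-|\varphi|/m$.

A real linear function $\ell$ which is nonnegative on $K_0\cup K_1$ is nonnegative on $z(M)$. Indeed, $\ell(z)+\delta\,\Re(e^{-i\chi_+/2}z_0)$ solves $\Delta f=nf$ and is positive near infinity, for every $\delta>0$.

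Suppose $\chi_+=-|\varphi|/m$, so that $x_0<0$. Choose $j$ with $\varphi_j\leq|\varphi|/n$. Then $|\varphi_j+\chi_+|<|\chi_+|$, so $|x_j|\leq-kx_0$ on $K_0\cup K_1$ for some $k\in(0,1)$. The same inequality then holds on $M$. Take $u$ as in Lemma 1 b), with $C=0$. We have $\partial_0u=-x_0>0$ and $(k\partial_0+\partial_j)u\geq0$. Start from the point with $\eta_0=1$, $\eta_j=t$ close to $1$ and the other coordinates zero. Both directions $-\partial_0$ and $k\partial_0+\partial_j$ lead to the light cone, where $u=0$. The first gives $u>0$ at the starting point and the second gives $u\leq0$.

Thus $\chi_+=\Theta_0$, and $0<\chi<\Theta_0$ means that $v_0,p_0>0$. The last two inequalities in (\ref{hull}) hold on $K_0\cup K_1$, and each is a family of linear inequalities. So they hold on $M$.$_\diamondsuit$

\subsection{Points of contact}

The next inequality is a form of the trace inequality of [LW, \S3]. Its scalar case is of the type studied by Wolstenholme and Lenhard [Ln].

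\begin{lemma}
If $\gamma_k>0$ and $\gamma=\gamma_1+\dots+\gamma_d<\pi$, then for every $W\in U(d)$
\[
\sum_k\frac{\Re W_{kk}-\cos\gamma_k}{\sin\gamma_k}\leq\frac{\Re\det W-\cos\gamma}{\sin\gamma}.
\]
\end{lemma}

{\it Proof:\/} Let $D=\diag(1/\sin\gamma_k)$. At a maximum of the left side minus the right side, $DW-(\det W/\sin\gamma)I$ is Hermitian. Then $DW$ is normal, so $W$ commutes with $D$, and we may assume $W=\diag(e^{it_k})$. By induction it suffices to take $d=2$. In that case the right side minus the left side is
\[
\frac{|\sin\gamma-e^{it_1}\sin\gamma_2-e^{-it_2}\sin\gamma_1|^2}{2\sin\gamma\,\sin\gamma_1\sin\gamma_2}\geq0._\diamondsuit
\]

For $\zeta\in\c$ and $a<b<a+\pi$ we define
\[
Q(\zeta;a,b)=\frac{\Im(e^{-ia}\zeta)\,\Im(e^{ib}\bar\zeta)}{\sin(b-a)} .
\]
This function is positive for $a<\arg\zeta<b$. It is nonincreasing in $a$, and $\partial_bQ=(\Im(e^{-ia}\zeta))^2/\sin^2(b-a)$.

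Fix $a_j<b_j$, $0\leq j\leq n$, whose differences $\alpha_j=b_j-a_j$ satisfy $\alpha_0+\alpha_j<\pi$ for $j\geq1$. Define real coordinates $X,Y$ by
\[
z_0=e^{ib_0}(Y_0-iX_0),\qquad z_j=e^{ia_j}(Y_j+iX_j)\quad(j\geq1).
\]
We write vectors in the unitary coordinates $Y+iEX$, but phases are still computed in the coordinates $z$. We have $\Im(z,\tilde z)=X\cdot\tilde Y-Y\cdot\tilde X$, and
\[
G(z):=\sum_{j=0}^nQ(z_j;a_j,b_j)=X\cdot Y-X\cdot S_0X,\qquad S_0=\diag(\cot\alpha_j).
\]
The entries of $\Lambda=S_0+iE$ have arguments $-\alpha_0,\alpha_1,\dots,\alpha_n$. They lie in the sector $-\alpha_0\leq\arg\leq\max_{j\geq1}\alpha_j$, whose opening is less than $\pi$. The arguments below are taken in this sector. For $X\neq0$ we put
\[
\psi=b_0+\sum_{j\geq1}a_j+\arg(X\cdot\Lambda X),\qquad\vartheta_0=a_0+\sum_{j\geq1}b_j .
\]

\begin{lemma}
Let $q\in M$ and $F=X\cdot Y-2U(X)$, where $U$ is homogeneous of degree two and smooth near the $X$-coordinate of $z(q)$. Let $S=D^2U$ at that point, and suppose $F(z(q))=0$. Then $F\circ z$ does not have a local minimum at $q$ in either of the following cases.
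\begin{description}
\item[a)] $F=G$, $\sum_{j=0}^na_j=0$, $\sum_{j=0}^nb_j=\pi$ and $a_0<\chi(q)<b_0$.
\item[b)] $S=S_0-\nu\nu^t$ with $\nu\cdot X=0$, the vector $(S+iE)X$ is timelike, $\psi>0$, and the phase of $(S+iE)\r^{n+1}$ has a representative $\vartheta<\pi$ with $0\leq\vartheta-\vartheta_0<\pi$.
\end{description}
\end{lemma}

{\it Proof:\/} Suppose that $q$ is a local minimum. Write $z(q)=\bp+\bv$, where $\bp=(S+iE)X=\Lambda X$ and $\bv=Y-SX$ is real. Then $X\cdot\bv=F=0$ and $dF=\Im(\bp-\bv,\cdot)$. As $dF$ vanishes on the Lagrangian plane $T$, we have $\bp-\bv\in T$. Hence $\bp,\bv\in T$.

In case a) we have $X_0>0$ and $\bv_0>0$, so $X\cdot\bv=0$ forces $X'\neq0$ and $\bv'\neq0$. In this case we put ${\cal F}={\rm span}(\bp,\bv)$, and in case b) we put ${\cal F}=\r\bp$. In both cases ${\cal F}$ contains a timelike vector. So the Hermitian orthogonal complement ${\cal H}$ of $\c{\cal F}$ is positive definite, of dimension $d=n-1$ or $d=n$ respectively. The symplectic orthogonal of ${\cal F}$ is ${\cal H}\oplus{\cal F}$, and $T={\cal F}\oplus T'$ with $T'$ Lagrangian in ${\cal H}$.

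The quadratic form $G_S=\frac12D^2F$ is given by $G_S(\ba+(S+iE)\xi)=\xi\cdot\ba$ for real $\ba,\xi$. Its bilinear form satisfies $G_S(\bp,\cdot)=\frac12\Im(\bp,\cdot)$ and $G_S(\bv,\cdot)=-\frac12\Im(\bv,\cdot)$. So ${\cal F}$ lies in the kernel of $G_S$ on ${\cal H}\oplus{\cal F}$. Since $G_S(z)=0$, formula (\ref{lap}) gives
\[
0\leq\Delta(F\circ z)=2\tr_TG_S=2\tr_{T'}G_S .
\]

Project to ${\cal H}$, along ${\cal F}$, the real vectors $\ba$ with $X\cdot\ba=0$. Project also the vectors $(S+iE)\xi$, where in case a) we require $\xi\cdot\bv=0$. We obtain two Lagrangian subspaces $V$ and $\Pi$ of ${\cal H}$. They are transverse, because the symplectic pairing $\xi\cdot\ba$ between them is nondegenerate. Choose an orthonormal basis $\bff_k$ of $V$ such that the vectors $e^{i\gamma_k}\bff_k$ span $\Pi$, with $\gamma_k\in(0,\pi)$. Put $\gamma=\sum\gamma_k$. In this basis
\[
G_S(w)=\sum_k\left(\Re w_k\,\Im w_k-\cot\gamma_k\,(\Im w_k)^2\right)=\sum_k\frac{\Re(e^{-i\gamma_k}w_k^2)-\cos\gamma_k|w_k|^2}{2\sin\gamma_k}.
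\]

The plane ${\cal F}\oplus V=\r\bp\oplus\{\ba:X\cdot\ba=0\}$ has phase $\psi$, while $T$ has phase $0$. So, if $A$ is the matrix of an orthonormal basis of $T'$, then $(\det A)^2=e^{-2i\psi}$. We claim that
\begin{equation}\label{claim}
0<\psi<\psi+\gamma<\pi .
\end{equation}
Given this, Lemma 3 with $W=\diag(e^{-i\gamma_k})AA^t$ yields the contradiction
\[
2\tr_{T'}G_S\leq\frac{\cos(\gamma+2\psi)-\cos\gamma}{\sin\gamma}=-\frac{2\sin\psi\,\sin(\psi+\gamma)}{\sin\gamma}<0 .
\]

To prove (\ref{claim}), suppose first that $S=S_0$. Let $\ba_k$ and $\Lambda\xi_k$ project to $\bff_k$ and $e^{i\gamma_k}\bff_k$. Then $\Lambda\xi_k-e^{i\gamma_k}\ba_k\in\c{\cal F}$. Subtracting a complex multiple of $X$ from $\xi_k$, we get a vector $\zeta_k$ with
\[
\Lambda\zeta_k=e^{i\gamma_k}\ba_k+\mu_k\bv,
\]
where $\mu_k=0$ if ${\cal F}=\r\bp$. Consequently $X\cdot\Lambda\zeta_k=0$ and $\bar\zeta_l\cdot\Lambda\zeta_k=\delta_{kl}e^{i\gamma_k}\sin\gamma_k$.

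Let $\Xi$ be the square matrix with columns $X,\zeta_1,\dots,\zeta_d$, followed in case a) by $\Lambda^{-1}\bv$. Then $\Xi^*\Lambda\Xi$ is lower triangular. Its diagonal entries are $X\cdot\Lambda X$, the numbers $e^{i\gamma_k}\sin\gamma_k$ and, in case a), $\bv\cdot\bar\Lambda^{-1}\bv$. In particular $\Xi$ is invertible. For every invertible $\Xi$, the eigenvalues of $\Xi^*\Lambda\Xi$ lie in our sector. The sum of their arguments is continuous in $\Xi$ and constant modulo $2\pi$. As $GL(n+1,\c)$ is connected, this sum equals $\sum_{j\geq1}\alpha_j-\alpha_0$. We obtain
\[
\psi+\gamma=\vartheta_0\quad\mbox{if }{\cal F}=\r\bp,\qquad\psi+\gamma=\vartheta_0-\arg(\bv\cdot\bar\Lambda^{-1}\bv)\quad\mbox{in case a)}.
\]
In case a) we have $\psi=\alpha_0+\arg(X\cdot\Lambda X)$ and $\vartheta_0=\pi-\alpha_0$. Both arguments are greater than $-\alpha_0$, because $X',\bv'\neq0$. This gives (\ref{claim}).

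In case b), passing from $S_0$ to $S$ does not change $\bp$, ${\cal H}$ or $V$. It lowers the symmetric form with eigenvalues $\cot\gamma_k$ by a positive semidefinite form of rank at most one. By interlacing, $\vartheta_0\leq\psi+\gamma<\vartheta_0+\pi$. On the other hand, $\psi+\gamma$ represents the phase of ${\cal F}\oplus\Pi=(S+iE)\r^{n+1}$. So $\psi+\gamma=\vartheta<\pi$.$_\diamondsuit$

\subsection{Two families of barriers}

Let $K$ be the closure of the set of vectors $z/\rho$. It is compact, and the added points lie on $K_0\cup K_1$. We will use twice the following {\em continuity principle}. Let $F_t$ be lower semicontinuous functions, homogeneous of degree two, with $t$ in an interval and $t\mapsto F_t|_K$ continuous in the uniform norm. Suppose that every $F_t$ is positive on $K_0\cup K_1$, that no $F_t\circ z$ has minimum value $0$, and that some $F_t$ is positive on $K$. Then every $F_t$ is positive on $K$, since $\min_KF_t$ is continuous and never zero.

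\begin{proposition}
On $M$ we have $\displaystyle\sum_{j=0}^nQ(z_j;0,\Theta_j)=\sum_{j=0}^nv_jp_j\sin\Theta_j\geq0$.
\end{proposition}

{\it Proof:\/} For $\kappa\in(0,\pi/2)$ let $h(t)=\arccos(\cos\kappa\cos t)-\kappa$. Then $h(0)=0$, and on $(0,\pi)$ the derivative $h'\in(0,1)$ is a strictly increasing function of $\sin t$. Hence $h(t_1)+h(t_2)<h(t_1+t_2)$ whenever $t_1,t_2>0$ and $t_1+t_2<\pi$.

Put $\alpha_j=h(\Theta_j)$ for $j\geq1$, and $\alpha_0=\pi-\sum_{j\geq1}\alpha_j$. Then
\begin{equation}\label{super}
\pi-\alpha_0<h(\pi-\Theta_0)<\pi-\Theta_0 .
\end{equation}
Let $G_\kappa$ be the form $G$ with $a_j=(\Theta_j-\alpha_j)/2$ and $b_j=(\Theta_j+\alpha_j)/2$. We have $\sum a_j=0$, $\sum b_j=\pi$ and $a_0<0<\Theta_0<b_0$. By Lemma 4 a), $G_\kappa\circ z$ does not have minimum value $0$. Explicitly,
\[
2G_\kappa=\sum_{j=0}^n\frac{(\cos\Theta_j-\cos\alpha_j)(v_j^2+p_j^2)+2(1-\cos\Theta_j\cos\alpha_j)v_jp_j}{\sin\alpha_j}.
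\]
The coefficient of $v_j^2+p_j^2$ equals $-\tan\kappa$ for $j\geq1$. For $j=0$ it is greater than $\tan\kappa$, by (\ref{super}). So $G_\kappa>0$ on $K_0\cup K_1$.

As $\kappa\to\pi/2$ we have $\alpha_j\sim(1-\cos\Theta_j)\cos\kappa$ for $j\geq1$, and
\[
2\cot\kappa\;G_\kappa\longrightarrow r(v_0+p_0)^2-|v'-p'|^2,\qquad r=\frac{1-\cos\sum_{j\geq1}\Theta_j}{\sum_{j\geq1}(1-\cos\Theta_j)}>1 .
\]
By (\ref{hull}) the limit is positive on $K$. The continuity principle gives $G_\kappa>0$ on $K$ for every $\kappa$, and we let $\kappa\to0$.$_\diamondsuit$

\begin{proposition}
On $M$ we have
\[
\sup_{s\in\r}\Big(Q(z_0;\theta_0(s),2\Theta_0)+\sum_{j\geq1}Q(z_j;0,\theta_j(s))\Big)\geq0 .
\]
\end{proposition}

{\it Proof:\/} For $0\leq\mu\leq\Theta_0$, let $F_\mu$ be the same supremum with $\theta_0(s)-\mu$ in place of $\theta_0(s)$. The coordinates $X,Y$ of \S5.2 do not depend on $s$ or $\mu$, and $X_0>0$ on $M$. The widths are $\alpha_0=2\Theta_0+\mu-\theta_0(s)$ and $\alpha_j=\theta_j(s)$. They satisfy $\alpha_0+\alpha_j<2\Theta_0+\Theta_j<\pi$. We have
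\[
F_\mu=X\cdot Y-\inf_sf(s),\qquad f(s)=\sum_{j=0}^nX_j^2\cot\alpha_j(s).
\]

Put $\xi_j=X_j/\sin\alpha_j$. Then $f'=-\sum\varepsilon_j\theta_j'\xi_j^2$. At a critical point, (\ref{ric}) gives
\[
\tfrac12f''=\sum_{j\geq1}(\theta_j'\xi_j)^2(\cot\alpha_j-\cot\sigma)+(\theta_0'\xi_0)^2(\cot\alpha_0+\cot\sigma).
\]
This is positive for three reasons: $\cot\alpha_j>\cot\sigma$; $\cot\alpha_j+\cot\alpha_0>0$; and $(\theta_0'\xi_0)^2<\sum_{j\geq1}(\theta_j'\xi_j)^2$, which follows from $f'=0$ and $\theta_j'>\theta_0'$. Thus:
\begin{equation}\label{unique}
\mbox{a critical point of $f$ is its unique minimum, and it is nondegenerate.}
\end{equation}

We apply the continuity principle for $0<\mu\leq\Theta_0$. Letting $s\to-\infty$, we see that $F_\mu>0$ on $K_0$, and also at the points of $M$ where $X'=0$. Letting $s\to+\infty$, we see that $F_\mu>0$ on $K_1$. The same limit and Proposition 1 show that $F_{\Theta_0}>0$ on $M$. It remains to exclude a minimum of $F_\mu\circ z$ with value $0$. At such a point $X'\neq0$, so $f(s)\to+\infty$ as $s\to-\infty$. There are two cases.

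{\em Case 1: $f$ has no critical point.} Then $f'<0$. Since $\theta_j'/\theta_0'\to1$, we get $|\xi'|\geq\xi_0$ at $s=+\infty$. There $\xi'=p'$ and
\[
\xi_0\sin(\Theta_0+\mu)=X_0=v_0\sin2\Theta_0+p_0\sin\Theta_0 .
\]
With $r=v_0/p_0$, (\ref{hull}) gives $r\sin2\Theta_0+\sin\Theta_0\leq\sin(\Theta_0+\mu)$. Hence $2r\sin\Theta_0<\sin\mu$. Letting $s\to+\infty$ and using Proposition 1, we obtain
\begin{align*}
F_\mu&\geq\frac{X_0\,(p_0\sin\mu-v_0\sin(\Theta_0-\mu))}{\sin(\Theta_0+\mu)}-v_0p_0\sin\Theta_0\\
&=\frac{p_0^2\sin\Theta_0}{\sin(\Theta_0+\mu)}\Big(\sin\mu-2r(1+r\cos\Theta_0)\sin(\Theta_0-\mu)\Big).
\end{align*}
Let $k=\cot\Theta_0\sin\mu\in(0,1)$. Then $r\cos\Theta_0<k/2$ and $\sin(\Theta_0-\mu)\leq(1-k)\sin\Theta_0$. As $(1+k/2)(1-k)<1$, it follows that $F_\mu>0$, a contradiction.

{\em Case 2: $f$ has a critical point $s$.} By (\ref{unique}), $U=\frac12\min f$ is smooth near $X$. Implicit differentiation gives
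\[
DU=S_0X,\qquad D^2U=S_0-\nu\nu^t,\qquad\nu=(f''/2)^{-1/2}S_0'X,
\]
with $S_0=S_0(s)$. Here $\nu\cdot X=0$, because $f'=0$. In the coordinates $z$, the point $DU+iEX$ is $(\xi_0e^{i(\theta_0-\mu)},\xi_1e^{i\theta_1},\dots,\xi_ne^{i\theta_n})$. So the graph of $DU$ is a piece of the cone (\ref{cone}), rotated by $e^{-i\mu}$ in the first coordinate. Its points are timelike, and its tangent planes have phase $\vartheta=\pi-\mu$. Also $\vartheta_0=\sigma(s)-\mu$, so $0<\vartheta-\vartheta_0<\pi$.

Finally, $\psi=2\Theta_0+\arg(X\cdot Y+i\langle X,X\rangle)$ belongs to $(-\pi,\pi)$. So it has the sign of
\[
X\cdot Y+\cot(2\Theta_0)\langle X,X\rangle=Q(z_0;0,2\Theta_0)+\sum_{j\geq1}Q(z_j;0,\pi-2\Theta_0).
\]
This is positive, by Proposition 1 and the monotonicity of $Q$. Lemma 4 b) gives a contradiction.

Therefore $F_\mu>0$ on $K$ for all $\mu\in(0,\Theta_0]$, and we let $\mu\to0$.$_\diamondsuit$

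\subsection{End of the proof of Theorem 3}

The map $z\mapsto\diag(e^{i\Theta_j})\bar z$ exchanges $K_0$ and $K_1$, and it preserves all our hypotheses. Applying Proposition 2 to the image of $M$, we get
\begin{equation}\label{mirror}
\sup_s\Big(Q(z_0;-\Theta_0,\theta_0(s))+\sum_{j\geq1}Q(z_j;\theta_j(s),\Theta_j)\Big)\geq0 .
\end{equation}
Let $\beta_0=2\Theta_0$ and $\beta_j=\Theta_j$ for $j\geq1$. Put
\[
C=\diag(\cot\beta_j),\qquad\eta=y-Cx,\qquad k_j(s)=(\cot\theta_j(s)-\cot\beta_j)^{-1}.
\]
Then $Q(z_j;\theta_j,\beta_j)=x_j\eta_j-k_j\eta_j^2$ and $Q(z_j;0,\theta_j)=x_j\eta_j-x_j^2/k_j$. Since $3\Theta_0<\pi$, we also have
\[
Q(z_0;-\Theta_0,\theta_0)\leq Q(z_0;2\Theta_0-\pi,\theta_0)=-Q(z_0;\theta_0,2\Theta_0).
\]
So (\ref{mirror}) and Proposition 2 give, on the cone over $M$,
\begin{align}
\langle x,\eta\rangle&\geq\inf_s\sum_{j=0}^n\varepsilon_jk_j(s)\eta_j^2,\label{one}\\
x\cdot\eta&\geq\inf_s\Big(k_0(s)\eta_0^2+\sum_{j\geq1}\frac{x_j^2}{k_j(s)}\Big).\label{two}
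\end{align}

Let $u$ and $u_N$ be the functions of Lemma 1 b) for $M$ and for $N_\varphi$. Take $\eta$ in their domain, close to the light cone. The function of $s$ in (\ref{one}) tends to $+\infty$ as $s\to+\infty$. It tends to $0$ through negative values as $s\to-\infty$, because $k_j/k_0\to1$. So its infimum is attained. At a minimum, the point with coordinates $\eta$ and $x_j=k_j\eta_j$ lies on the cone (\ref{cone}).

By (\ref{hull}), on that cone $|\eta'|=|v'|\leq v_0<\eta_0$, and $|\eta'|/\eta_0\to0$ on the end asymptotic to $L_\varphi$. Hence our point lies over the other end, on the graph defined by $u_N$. The right side of (\ref{one}) is therefore $2u_N(\eta)$, and
\[
u\geq u_N\quad\mbox{near the light cone.}
\]

We show that equality holds at some point. Restrict to $\eta=(1,t,0,\dots,0)$, $t_0\leq t\leq1$, with $t_0$ close to $1$. Put
\[
g(t)=-2u,\qquad g_N(t)=-2u_N=\sup_s(k_0-k_1t^2),\qquad H(\lambda)=\inf_s\Big(k_0+\frac{\lambda^2}{k_1}\Big).
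\]
We have $g(1)=g_N(1)=0$, and so $k_0\leq k_1$ for all $s$. We also have $g(t_0)>0$, because $\partial_0u=-x_0<0$. Since $x_1=-g'/2$ and $x\cdot\eta=g+2x_1t$, inequality (\ref{two}) implies
\begin{equation}\label{leg}
g(t)+2\lambda t\geq H(\lambda)\qquad\mbox{whenever }g'(t)=-2\lambda .
\end{equation}

Given $t_1\in(t_0,1)$, let $s_1$ realize the supremum $g_N(t_1)$, and put $\lambda=k_1(s_1)t_1=-g_N'(t_1)/2>0$. We take $t_1$ so close to $1$ that $2\lambda<g(t_0)$. The function $k_0+\lambda^2/k_1$ is critical at $s_1$. Up to an additive constant, it is the function $f$ of (\ref{unique}) for $\mu=0$ and $X=(\sin2\Theta_0,\lambda,0,\dots,0)$. Hence
\[
H(\lambda)=k_0(s_1)+\lambda^2/k_1(s_1)=g_N(t_1)+2\lambda t_1 .
\]
Choosing $s$ with $k_1(s)=\lambda$, we also see that $H(\lambda)\leq2\lambda$. So $g(t)+2\lambda t\geq H(\lambda)$ at both endpoints of $[t_0,1]$. By (\ref{leg}) the same is true at every interior critical point of this function, and hence on the whole interval. At $t_1$ this says that $g(t_1)\geq g_N(t_1)$. Thus $u-u_N\geq0$ has an interior zero, which we can take as close as we like to the light cone.

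Both $u$ and $u_N$ have small Hessians, and they solve
\[
\arg\det Z=0,\qquad Z=I+(C+iI)E\,D^2u .
\]
The derivative of $\arg\det Z$ with respect to the Hessian, in the direction $\dot S$, is $\tr(\Gamma^{-1}\dot S)$. Here $\Gamma=Z^*EZ$ is the real metric induced on the graph. Near the zero of $u-u_N$, for every convex combination of $u$ and $u_N$, this metric is Lorentzian and $\Gamma(\eta,\eta)=(z,z)<0$. So $\Gamma^{-1}$ is positive definite on the covectors which annihilate $\eta$. It follows that the homogeneous function $u-u_N$ satisfies a linear elliptic equation on $\{\eta_0=1\}$. By the strong maximum principle, it vanishes near its zero.

By analyticity $M$ is mapped into $N_\varphi$. This map is a proper local diffeomorphism, hence a covering. It has one sheet, since only one end of $M$ is asymptotic to $L_0$ and that end is a graph.$_\diamondsuit$

\section{Subspaces in normal position}

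Following [CMU], $L_0$ and $L_\varphi$ are in {\em normal position} if $\varphi_1=\dots=\varphi_n$. In this case only the ideal boundary matters. The next result is the analogue at infinity of [CMU, Proposition 2].

\begin{theorem}
Let $L_0$ and $L_\varphi$ be in normal position. Let $M$ be a connected, properly immersed minimal Lagrangian submanifold whose ideal boundary is contained in that of $L_0\cup L_\varphi$. Then the image of $M$ is $L_0$, $L_\varphi$ or the neck asymptotic to $L_0\cup L_\varphi$. This neck exists if and only if $\min(\varphi_1,\pi-\varphi_1)<\pi/n$.
\end{theorem}

{\it Proof:\/} The functions $z_j\bar z_k$ are globally defined on $M$. By \S2.2,
\[
\Delta(z_j\bar z_k)=2(n+1)z_j\bar z_k+2\varepsilon_j\delta_{jk}.
\]
So $f_{jk}=\Im(z_j\bar z_k)$ and the positive function $\rho^2-1/(n+1)$ solve $\Delta f=2(n+1)f$. For $j,k\geq1$ the hypothesis gives $f_{jk}=o(\rho^2)$. The maximum principle, applied to $\delta(\rho^2-1/(n+1))\pm f_{jk}$, shows that $f_{jk}=0$.

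These functions are the Hamiltonians of the action of $SO(n)$, so its Killing fields are tangent to $M$. Their vanishing also says that $z'$ is a complex multiple of a real vector. Hence $M$ contains a piece of a geodesic sphere of a Lagrangian subspace. By Theorem 2 and properness, its image is a Lagrangian subspace or is congruent to a neck.

A Lagrangian subspace is determined by its ideal boundary. So in the first case the image is $L_0$ or $L_\varphi$. In the second case the neck is asymptotic to $L_0\cup L_\varphi$, and these subspaces have angle sum less than $\pi$ in one of the two orders. Existence and uniqueness of that neck are Theorems 1 and 3.$_\diamondsuit$

\begin{remark}
{\rm After exchanging the two subspaces, Theorems 1 and 3 also apply when $|\varphi|\geq(n-1)\pi$. So for $n=2$ they determine all connected exact minimal Lagrangian surfaces asymptotic to two Lagrangian subspaces meeting in a point: there is one if $\varphi_1+\varphi_2\neq\pi$, and none otherwise. For $n\geq3$ and $\pi<|\varphi|<(n-1)\pi$ we expect that no connected example exists, but we have proved this only for equal angles. For unequal angles we have not been able to remove exactness from Theorem 3, as [LW] does in $\c^n$.}
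\end{remark}

\end{document}
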